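\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,stmaryrd,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bm}{{\bf m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Degree One Saving in Both Weight and Level for Cohomological Automorphic Forms on $GL_2$}
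\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field with a complex place, and $p$ a prime which splits completely in $F$. We improve the trivial bound for the dimension of the space of cohomological cusp forms on $GL_2/F$ of weight $\bd$ and level $p^m$ by the factor $p^m \min d_v$, uniformly in $m$ and $\bd$. This is the product of the saving obtained by Fu at fixed level and the one obtained by Calegari and Emerton at fixed weight. It comes from an optimal estimate for the rank of a matrix over an Iwasawa algebra acting on locally algebraic representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $n = r_1 + 2r_2$ with $r_2 \ge 1$ complex places. Write $\A_f$ for its finite adeles and $F_\infty$ for $F \otimes_\Q \R$. A weight is a tuple $\bd = (d_v)$ of positive even integers indexed by the infinite places. It determines the representation $W_\bd$ of $SL_2(F_\infty)$ whose factor at $v$ is $\Sym^{d_v-2}$ if $v$ is real, and $\Sym^{d_v/2-1} \otimes \overline{\Sym}{}^{d_v/2-1}$ if $v$ is complex. For a compact open $K_f \subset GL_2(\A_f)$, the space of cohomological cusp forms of weight $\bd$ is $S_\bd(K_f) = \bigoplus \pi_f^{K_f}$. The sum is over the cuspidal representations $\pi$ of $GL_2/F$ for which $\pi_\infty$ has trivial central character and has cohomology with coefficients in $W_\bd$. Put
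\begin{equation*}
\Delta(\bd) = \prod_{v \text{ real}} d_v \times \prod_{v \text{ complex}} d_v^2 .
\end{equation*}
As $K'$ runs over the open subgroups of $K_f$, the trivial bound is
\begin{equation}
\label{trivial}
\dim S_\bd(K') \ll |K_f : K'| \, \Delta(\bd).
\end{equation}

Marshall \cite{Ma} showed that at fixed level (\ref{trivial}) can be improved by a factor $(\min_{v \notin I} d_v)^{\delta}$, where $I$ is a set of places at which the weight is held fixed. The first version of his paper has $\delta \le 0.207\ldots$, and the published one has $\delta = 1/3 - \epsilon$. Hu \cite{Hu} reached $1/2 - \epsilon$ in parallel weight, and Fu \cite{Fu} reached $\delta = 1$. At fixed weight, Calegari and Emerton \cite{CE} save a factor $p^m$ at full level $p^m$. We shall prove that the savings of Fu and of Calegari and Emerton hold together, and that they multiply with no loss in either exponent.

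Let $p$ be a prime which splits completely in $F$, and fix an embedding $\iota$ of $\overline{\Q} \subset \C$ in $\overline{\Q}_p$. If $\sigma_1, \ldots, \sigma_n$ are the complex embeddings of $F$, the maps $\iota \sigma_i : F \to \Q_p$ give the primes $\p_1, \ldots, \p_n$ above $p$. We write $d(i)$ for the entry of $\bd$ at the place defined by $\sigma_i$. For $m \ge 0$, let $K(m)$ be the group of elements of $GL_2(\Z_p)$ which are scalar modulo $p^m$. For $\bm = (m_1, \ldots, m_n)$, let $K_f(\bm)$ be the group of elements of $K_f$ whose component at each $\p_i$ lies in $K(m_i)$. Its index in $K_f$ is $\asymp p^{3|\bm|}$, where $|\bm| = \sum m_i$.

\begin{theorem}
\label{main}
Let $F$ have a complex place, and let $p$ split completely in $F$. Fix $K_f$, a proper subset $J$ of $\{1, \ldots, n\}$, and the values of $d(i)$ and $m_i$ for $i \in J$. Then
\begin{equation*}
\dim S_\bd(K_f(\bm)) \ll \frac{ p^{3|\bm|} \, \Delta(\bd) }{ \min_{i \notin J} \, p^{m_i} d(i) },
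\end{equation*}
uniformly in the remaining entries of $\bd$ and $\bm$. In particular, for all $\bd$ and all $m \ge 0$,
\begin{equation}
\label{parallel}
\dim S_\bd(K_f(m, \ldots, m)) \ll_{F, K_f, p} \; p^{(3n-1)m} \, (\min_v d_v)^{-1} \Delta(\bd).
\end{equation}
\end{theorem}

Taking $\bm = 0$ gives Marshall's theorem with $\delta = 1$, and hence Fu's, while fixing $\bd$ gives the bound of \cite{CE}. Those two results do not imply (\ref{parallel}), since the constant in each depends on the parameter which is allowed to vary in the other. The freedom to choose unequal $m_i$ also lets us treat Hecke congruence subgroups.

\begin{cor}
\label{hecke}
With $F$ and $p$ as above, fix a compact open subgroup $K^p$ away from $p$. Let $K_0(p^c) \subset \prod_i GL_2(\OO_{F,\p_i})$ be the group of matrices which are upper triangular modulo $p^c$. Then for all $\bd$ and all $c \ge 0$,
\begin{equation*}
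\dim S_\bd(K^p K_0(p^c)) \ll p^{(n - 1/2)c} \, (\min_v d_v)^{-1} \Delta(\bd).
\end{equation*}
\end{cor}

For imaginary quadratic $F$, (\ref{parallel}) replaces the trivial bound $p^{6m} d^2$ by $p^{5m} d$. The exponent of $d$ is then best possible, because Finis, Grunewald and Tirao \cite{FGT} obtain $\gg d$ forms by base change.

{\bf Remark}: Our improvement lies in the dependence on the level, and we do not lower Fu's exponent when the level is fixed. One expects the true order of growth to be governed by base change from the maximal totally real subfield, and we have not proved this. The local estimate behind theorem \ref{main} is optimal, so a further saving would need more information about completed homology than the vanishing of its rank.\\

The framework of the proof is that of \cite{CE} and \cite{Ma}, which we phrase in terms of ranks of matrices as Guerrero S\'anchez and Souza do in \cite{GS}. From \cite{Fu} we take the idea of reducing an order in $\End(\Sym^k)$ modulo $p$ and counting with a Hilbert function. Fu works in the completed enveloping algebra. He must then show that an element of the Iwasawa algebra stays nonzero when the Casimir operators are specialised, which also follows from work of Ardakov and Wadsley \cite{AW}, and his constant comes from a compactness argument.

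We use a different order, adapted to the level. In the language of Schneider and Teitelbaum \cite{ST}, it comes from the distribution algebra of radius $|\zeta - 1|$, where $\zeta$ is a primitive $p^m$th root of unity. Symbols of Casimir operators at large radii have been used before to study Iwasawa modules, for instance by Sorgdrager \cite{So}. At our particular radius two terms of the logarithm series have the same size, and this makes the symbol of the Casimir operator a power of an irreducible \emph{inhomogeneous} polynomial. The symbol of a fixed element of the Iwasawa algebra is homogeneous, so the two are automatically coprime. This also gives a short new proof of Fu's theorem.

\section{Notation and outline of proof}

The argument has three steps. We first replace cusp forms by the homology of one fixed arithmetic group with coefficients in a varying $p$-adic representation $U$, which records both the weight and the level. This homology is computed by fixed matrices over an Iwasawa algebra, so we need their ranks on $U$. Finally, we estimate those ranks by reducing to a count of polynomials in characteristic $p$.

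After renumbering, we assume that the complement of $J$ is $\{1, \ldots, t\}$, where $t \ge 1$. The $p$-adic valuation $v_p$ is normalised by $v_p(p) = 1$.

\subsection{The Eichler-Shimura isomorphism}

For $m \ge 0$ put
\begin{equation*}
G_m = \left\{ \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in SL_2(\Z_p) \; \Big| \; a - 1, d - 1 \in p^{m+2} \Z_p, \;\; b, c \in 2 p^{m+2} \Z_p \right\}, \qquad G = G_0.
\end{equation*}
The factor $2$ is there so that $p = 2$ needs no separate treatment. For tuples $\bm$ and $\bk$ of non-negative integers, put
\begin{equation*}
\GG = G^t, \qquad \GG_\bm = \prod_{i \le t} G_{m_i}, \qquad \kappa = \min_{i \le t} \, p^{m_i} (k_i + 1).
\end{equation*}
Let $\Gamma$ be a torsion free subgroup of finite index in $SL_2(\OO_F)$ whose elements are congruent to $1$ modulo $2p^2$. The maps $\iota \sigma_1, \ldots, \iota \sigma_t$ embed $\Gamma$ in $\GG$, and we put $\Gamma_\bm = \Gamma \cap \GG_\bm$. For $\bk = (k_1, \ldots, k_n)$, let $W^\bk$ be the complex representation $\bigotimes_i \Sym^{k_i} \circ \, \sigma_i$ of $\Gamma$.

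\begin{prop}
\label{main2}
Fix $\Gamma$ and $k_{t+1}, \ldots, k_n$. Then for all $q$, all $\bm$ and all $k_1, \ldots, k_t$,
\begin{equation*}
\dim H_q(\Gamma_\bm, W^\bk) \ll \kappa^{-1} \, |\Gamma : \Gamma_\bm| \dim W^\bk .
\end{equation*}
\end{prop}

Let us deduce theorem \ref{main}. Every $K_f(\bm)$ contains the central elements of $K_f$, and the elements of $K_f$ which are trivial at $p$. The groups $\det K_f(\bm)$ therefore contain a common open subgroup of $\A_f^\times$. By strong approximation for $SL_2$ and weak approximation for $F^\times$, there are $y_1, \ldots, y_h \in GL_2(\A_f)$, trivial at $p$, such that
\begin{equation*}
GL_2(\A_f) = \bigcup_j GL_2(F)^+ y_j K_f(\bm)
\end{equation*}
for all $\bm$. Take $\Gamma$ as above, contained in each $y_j K_f y_j^{-1}$ and congruent to $1$ modulo $\p_i^{m_i}$ for $i \in J$. Then $\Gamma_\bm \subset y_j K_f(\bm) y_j^{-1}$. The locally symmetric space of level $K_f(\bm)$ thus has at most $h$ components, each of which is finitely covered by the space attached to $\Gamma_\bm$. The Eichler-Shimura isomorphism \cite[section 3]{Ha} embeds $S_\bd(K_f(\bm))$ in its cohomology of degree $r_1 + r_2$ with coefficients in $W_\bd$. As $W_\bd$ is self-dual, we obtain
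\begin{equation*}
\dim S_\bd(K_f(\bm)) \le h \dim H_{r_1 + r_2}(\Gamma_\bm, W_\bd).
\end{equation*}
We have $W_\bd = W^\bk$ for a tuple $\bk$ with $d(i)/2 \le k_i + 1 \le d(i)$, and $|\Gamma : \Gamma_\bm| \le p^{3|\bm|}$. Theorem \ref{main} therefore follows from proposition \ref{main2}.

\subsection{The Iwasawa algebra}

Let $\Lambda = \Z_p \llbracket \GG \rrbracket$ and $\Lambda_{\Q_p} = \Lambda[1/p]$. These are Noetherian domains, with a common division ring of fractions $\LL$. They act on the finite dimensional representations
\begin{equation*}
U_{\bm, \bk} = \bigotimes_{i \le t} \left( \Q_p[G / G_{m_i}] \otimes \Sym^{k_i} \Q_p^2 \right), \qquad \dim U_{\bm,\bk} = \prod_{i \le t} p^{3m_i} (k_i + 1),
\end{equation*}
where the $i$th copy of $G$ acts diagonally on the $i$th bracket. An $a \times b$ matrix $M$ over $\Lambda_{\Q_p}$ defines a linear map $U_{\bm,\bk}^b \to U_{\bm,\bk}^a$, and we denote its rank by $\rk(M | U_{\bm,\bk})$. Our main local result is the following.

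\begin{prop}
\label{rank}
Let $M$ be a matrix over $\Lambda_{\Q_p}$ which has rank $r$ over $\LL$. Then for all $\bm$ and $\bk$,
\begin{equation*}
\rk(M | U_{\bm,\bk}) = \big( r + O_M(\kappa^{-1}) \big) \dim U_{\bm,\bk}.
\end{equation*}
\end{prop}

For $\bk = 0$ and equal $m_i$ this is a theorem of Harris \cite{Hs}, and for $\bm = 0$ it is Fu's local theorem \cite{Fu}.

{\bf Remark}: The error term is best possible for every $\bm$ and $\bk$. Let $g$ be a topological generator of the upper unipotent subgroup of $G$. It has $p^{2m}$ orbits of length $p^m$ on $G/G_m$, and the fixed space of $g^{p^m}$ in $\Sym^k$ is a line. So if we place $g$ in the $i$th factor of $\GG$, the kernel of $g - 1$ on $U_{\bm,\bk}$ has dimension exactly $\dim U_{\bm,\bk} / (p^{m_i}(k_i+1))$.

{\bf Structure of paper}: Section \ref{coinvar} proves proposition \ref{rank}, using an order which is constructed in section \ref{order}. Section \ref{compcoh} deduces proposition \ref{main2}, and section \ref{heckesec} proves corollary \ref{hecke}.

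\section{Coinvariants of $\Lambda$-modules}
\label{coinvar}

The essential case of proposition \ref{rank} is that of a $1 \times 1$ matrix, which amounts to bounding the twisted coinvariants of a cyclic torsion module.

\begin{prop}
\label{cyclic}
If $f \in \Lambda$ is nonzero, then for all $\bm$ and $\bk$,
\begin{equation*}
\dim U_{\bm,\bk} / f U_{\bm,\bk} \ll_f \kappa^{-1} \dim U_{\bm,\bk}.
\end{equation*}
\end{prop}

We need coordinates on $\Lambda$. Put
\begin{equation*}
x_1 = \begin{pmatrix} 0 & 2 \\ 0 & 0 \end{pmatrix}, \quad x_2 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad x_3 = \begin{pmatrix} 0 & 0 \\ 2 & 0 \end{pmatrix}, \qquad g_j = \exp(p^2 x_j).
\end{equation*}
The quotient $G_m / G_{m+1}$ is an $\F_p$-vector space with basis $g_1^{p^m}, g_2^{p^m}, g_3^{p^m}$, and $[G,G] \subset G_2$. Hence $G$ is a uniform pro-$p$ group with minimal generating set $g_1, g_2, g_3$, and $G_m$ is its set of $p^m$th powers. The following results of Lazard, for which see \cite[chapter 7]{DDMS}, therefore apply to $G$ and to $\GG$.

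\begin{theorem}
\label{lazard}
Let $H$ be a uniform pro-$p$ group with minimal generating set $h_1, \ldots, h_e$, and put $z^\alpha = (h_1 - 1)^{\alpha_1} \cdots (h_e - 1)^{\alpha_e}$. Then $\Z_p \llbracket H \rrbracket$ is a Noetherian local domain, and each of its elements has a unique expansion $\sum_\alpha c_\alpha z^\alpha$ with $c_\alpha \in \Z_p$. This element lies in the $l$th power of the maximal ideal if and only if $v_p(c_\alpha) + |\alpha| \ge l$ for all $\alpha$.
\end{theorem}

We now describe the order on which the proof rests, for a single factor $G$. Let $m \ge 1$, $k \ge 0$ and $s = p^{m-1}$. Let $E$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and residue field $\F$, which contains an element $\varpi$ satisfying
\begin{equation*}
\varpi^{(p-1)s} = -p.
\end{equation*}
Let $\phi$ be the diagonal homomorphism from $G$ to the units of the algebra
\begin{equation*}
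A_{m,k} = E[G/G_m] \otimes_E \End(\Sym^k E^2).
\end{equation*}
Put $\tau_j = (\phi(g_j) - 1)/\varpi$, and let $\cA_{m,k}$ be the $\OO$-subalgebra generated by $\tau_1, \tau_2, \tau_3$. In the polynomial ring $\F[T_1, T_2, T_3]$, define
\begin{equation*}
Y_j = T_j - T_j^p, \qquad Q = Y_2^2 + Y_1 Y_3.
\end{equation*}

\begin{prop}
\label{single}
The ring $\cA_{m,k}$ is an $\OO$-lattice in $A_{m,k}$, and $T_j \mapsto \tau_j$ defines a surjection of rings
\begin{equation*}
\F[T_1, T_2, T_3] \big/ \big( Q^s, \, Y_1^{s(k+1)}, \, Y_2^{s(k+1)}, \, Y_3^{s(k+1)} \big) \longrightarrow \cA_{m,k} \otimes_\OO \F.
\end{equation*}
\end{prop}

We postpone the proof to section \ref{order}, and turn to the commutative algebra which is needed to use it. Consider $t$ blocks of variables $T_{i1}, T_{i2}, T_{i3}$, and let $Y_{ij}$ and $Q_i$ be the above polynomials in the $i$th block.

\begin{lemma}
\label{count}
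Let $P \in \F[T_{ij}]$ be nonzero, and homogeneous of degree at most $D$ in each block separately. Let $s_i$ and $l_i$ be positive integers, and put $B = \F[T_{ij}] / (P, Q_i^{s_i}, Y_{ij}^{l_i})$. Then
\begin{equation*}
\dim_\F B \ll_{p,t,D} \; (\min_i l_i)^{-1} \prod_i s_i l_i^2 .
\end{equation*}
\end{lemma}

\begin{proof}
We first check that $Q$ is irreducible over $\overline{\F}$. As a polynomial in $T_1$ it is
\begin{equation*}
-Y_3 T_1^p + Y_3 T_1 + Y_2^2,
\end{equation*}
and its coefficients have no common factor in $\overline{\F}[T_2, T_3]$. The prime $T_3$ divides $Y_3$ exactly once and does not divide $Y_2$, so Eisenstein's criterion applies to the reversed polynomial. Thus $S = \F[T_1, T_2, T_3]/(Q)$ is geometrically integral, and $S^{\otimes t}$ is a domain.

Every factor of a nonzero homogeneous polynomial is homogeneous, while $Q$ has terms of degrees $2$ and $2p$. The homogeneous polynomials of any given degree therefore inject into $S$. Taking the tensor product of $t$ such injections, we see that $P$ is nonzero in $S^{\otimes t}$. It follows that multiplication by $P$ is injective on $S^{\otimes t}$.

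Let $S_L \subset S$ be the image of the polynomials of degree at most $L$, and let $h(L) = \dim S_L$. As $Q$ has degree $2p$, we have $h(L) - h(L-1) \le 2p(L+1)$, and so $h(L) \le 2p(L+1)^2$. Put $B' = B/(Q_1, \ldots, Q_t)$ and $L_i = 3 p l_i$. Up to sign, $Y_{ij}^{l_i}$ is a monic polynomial of degree $p l_i$ in $T_{ij}$, and so the map $\bigotimes_i S_{L_i + D} \to B'$ is surjective. Its kernel contains $P \cdot \bigotimes_i S_{L_i}$. Therefore
\begin{eqnarray*}
\dim B' & \le & \prod_i h(L_i + D) - \prod_i h(L_i) \\
& \le & \sum_i \big( h(L_i + D) - h(L_i) \big) \prod_{j \ne i} h(L_j + D) \; \ll \; (\min_i l_i)^{-1} \prod_i l_i^2 .
\end{eqnarray*}
Filtering successively by the powers of $Q_1, \ldots, Q_t$ breaks $B$ into $\prod s_i$ pieces, each a quotient of $B'$. The lemma follows.
\end{proof}

\subsection{Proof of proposition \ref{cyclic}}

We shall arrange that $f$, suitably rescaled, reduces to a polynomial to which lemma \ref{count} applies. Dividing by a power of $p$, we assume that $f \notin p\Lambda$. List the generators of $\GG$ one factor at a time, and write $f = \sum c_\alpha z^\alpha$ as in theorem \ref{lazard}. Let $\deg \alpha \in \Z_{\ge 0}^t$ be the tuple of the degrees of $z^\alpha$ in the $t$ factors, and put
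\begin{equation*}
\Sigma = \{ \deg \alpha \; : \; p \nmid c_\alpha \}.
\end{equation*}
This set is nonempty, and by Dickson's lemma it has finitely many minimal elements for the product order. Let $D$ bound their entries, and choose $N \ge 1$ with $p^N > D$.

Call $\bm$ \emph{separated} if $m_1, \ldots, m_t$ are distinct multiples of $N$, each at least $2N$. Given any $\bm$, let $m_i'$ be the integer in $[m_i + 2N, \, m_i + (t+2)N)$ which is congruent to $iN$ modulo $tN$. Then $\bm'$ is separated, and $U_{\bm,\bk}$ is a direct summand of $U_{\bm',\bk}$. Passing from $\bm$ to $\bm'$ multiplies $\dim U_{\bm,\bk}$ by a bounded factor and does not decrease $\kappa$. It is therefore enough to treat separated $\bm$.

Put $s_i = p^{m_i - 1}$, and choose $E$ containing elements $\varpi_i$ with $\varpi_i^{(p-1)s_i} = -p$. For $\ba \in \Z_{\ge 0}^t$ put $\varpi^\ba = \prod \varpi_i^{a_i}$, and
\begin{equation*}
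\omega(\ba) = v_p(\varpi^\ba) = \frac{p}{p-1} \sum_i a_i p^{-m_i}.
\end{equation*}
If all $a_i \le D$, the sum is the base $p^N$ expansion of a number less than $p^{-N}$. Hence $\omega$ is injective on $\{0, \ldots, D\}^t$, and less than $1$ there. It is also strictly increasing in each variable. Its minimum on $\Sigma$ is thus attained at a single point $\ba$, which satisfies $a_i \le D$ and $\omega(\ba) < 1$.

Let $A = \bigotimes_i A_{m_i,k_i}$ and $\cA = \bigotimes_i \cA_{m_i,k_i}$. By proposition \ref{single}, $\cA$ is a lattice in $A$. The image of $\varpi^{-\ba} f$ in $A$ is
\begin{equation*}
f' = \sum_\alpha c_\alpha \, \varpi^{\deg \alpha} \varpi^{-\ba} \, \tau^\alpha,
\end{equation*}
and the coefficient of $\tau^\alpha$ has valuation $v_p(c_\alpha) + \omega(\deg \alpha) - \omega(\ba)$. This is positive if $p \mid c_\alpha$, because $\omega(\ba) < 1$. If $p \nmid c_\alpha$ it is positive unless $\deg \alpha = \ba$, when it is zero. It follows that $f' \in \cA$, and that its reduction is the image of
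\begin{equation*}
P = \sum_{\deg \alpha = \ba} \overline{c}_\alpha T^\alpha.
\end{equation*}
This polynomial is nonzero, and homogeneous of degree $a_i \le D$ in the $i$th block.

Proposition \ref{single} now shows that $(\cA / f' \cA) \otimes_\OO \F$ is a quotient of the ring $B$ of lemma \ref{count}, with $l_i = s_i (k_i + 1)$. We have $\min l_i = \kappa / p$, and $\cA / f'\cA$ is a finitely generated $\OO$-module, so
\begin{equation*}
\dim_E A / f' A \; \le \; \dim_\F B \; \ll \; \kappa^{-1} \prod_i p^{3 m_i} (k_i + 1)^2 .
\end{equation*}
Under left multiplication by $\GG$, the algebra $A$ is a sum of $\prod_i (k_i + 1)$ copies of $U_{\bm,\bk} \otimes E$. Dividing by this multiplicity proves proposition \ref{cyclic}. \qed\\

{\bf Remark}: The splitting of $p$ is what lets us choose one radius for each Casimir operator. For $SL_2$ over an extension of $\Q_p$ of degree $e \ge 2$, the $e$ Casimir relations cut out a variety of dimension $2e$ in a single block of $3e$ variables, and a nonzero homogeneous polynomial can vanish on it. We have not been able to treat that case.

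\subsection{Extension to matrices}

We now prove proposition \ref{rank}. Let $M$ be of size $a \times b$, and write $U = U_{\bm,\bk}$. Any finite subset of $\LL$ has a common left denominator and a common right denominator in $\Lambda$.

There are matrices $X$ and $X'$ over $\LL$ such that $X M X'$ is the identity matrix $I_r$. Choose nonzero $f_1, f_2 \in \Lambda$ for which $f_1 X$ and $X' f_2$ have entries in $\Lambda$. Then $(f_1 X) M (X' f_2) = f_1 f_2 I_r$, and proposition \ref{cyclic} gives
\begin{equation*}
\rk(M | U) \ge r \cdot \rk(f_1 f_2 | U) \ge (r - O(\kappa^{-1})) \dim U.
\end{equation*}

In the other direction, write $M = Z Z'$ with $Z$ and $Z'$ of sizes $a \times r$ and $r \times b$ over $\LL$. Choose nonzero $f_3, f_4 \in \Lambda$ for which $f_3 Z$ and $Z' f_4$ have entries in $\Lambda$. The map defined by $f_3 M f_4$ factors through $U^r$, and so
\begin{equation*}
\rk(M | U) \le r \dim U + a \dim U / f_3 U + b \dim U / f_4 U \le (r + O(\kappa^{-1})) \dim U.
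\end{equation*}
This completes the proof. \qed

\section{The structure of $\cA_{m,k}$}
\label{order}

This section proves proposition \ref{single}. We drop the subscripts from $A_{m,k}$ and $\cA_{m,k}$, and note that $v_p(\varpi) = 1/((p-1)s) \le 1$. The map $\phi$ extends to a continuous ring homomorphism $\Z_p \llbracket G \rrbracket \to A$. Let $\m$ be the maximal ideal of $\Z_p \llbracket G \rrbracket$.

\begin{lemma}
\label{lattice}
The ring $\cA$ is a lattice in $A$, and $\cA \otimes_\OO \F$ is commutative.
\end{lemma}

\begin{proof}
The eigenvalues of $\phi(g_j)$ have the form $\zeta u$, with $\zeta^{p^m} = 1$ and $u \in 1 + p^2 \Z_p$. They satisfy $v_p(\zeta u - 1) \ge v_p(\varpi)$, so each $\tau_j$ is integral over $\OO$. The $\OO$-span $L$ of the ordered monomials $\tau_1^{\alpha_1} \tau_2^{\alpha_2} \tau_3^{\alpha_3}$ is therefore finitely generated, and in particular closed. We have $\phi(c_\alpha z^\alpha) = c_\alpha \varpi^{|\alpha|} \tau^\alpha$, and $\varpi$ divides $p$, so theorem \ref{lazard} gives
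\begin{equation}
\label{powers}
\phi(\m^l) \subset \varpi^l L \qquad (l \ge 0).
\end{equation}
A product of $l$ of the $\tau_j$, taken in any order, lies in $\varpi^{-l} \phi(\m^l) \subset L$. Hence $\cA = L$.

The case $l = 0$ of (\ref{powers}) shows that $\cA$ contains $\phi(G)$. As $G_m$ acts absolutely irreducibly on $\Sym^k$, the $E$-span of $\phi(G_m)$ is $1 \otimes \End(\Sym^k E^2)$. Multiplying by coset representatives, we find that $\phi(G)$ spans $A$. So $\cA$ is a lattice.

If $g \in G$ satisfies $g - 1 \in \m^l$ with $l \ge 1$, then $g^p - 1 \in p \m^l + \m^{pl} \subset \m^{l+1}$. The commutator $y = g_i^{-1} g_j^{-1} g_i g_j$ lies in $G_2$, so it is a $p^2$th power and $y - 1 \in \m^3$. By (\ref{powers}),
\begin{equation*}
\tau_i \tau_j - \tau_j \tau_i = \varpi^{-2} \phi\big( g_j g_i (y - 1) \big) \in \varpi \cA. \qedhere
\end{equation*}
\end{proof}

We thus have a surjection $\F[T_1, T_2, T_3] \to \cA \otimes \F$. The relations we need come from the Lie algebra, and the next lemma locates it inside $\cA$. We also write $x_j$ for the endomorphism by which $x_j$ acts on $\Sym^k$, and put
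\begin{equation*}
\eta = p^2 s \, \varpi^{-s}, \qquad \xi_j = \eta \, (1 \otimes x_j).
\end{equation*}
Note that $v_p(\eta) = m + 1 - 1/(p-1)$ is positive.

\begin{lemma}
\label{log}
The element $\xi_j$ lies in $\cA$, and its reduction is the image of $Y_j^s$.
\end{lemma}

\begin{proof}
The logarithm series converges at $\phi(g_j) \in 1 + \varpi \cA$. Since $g_j^{p^m} \in G_m$, we have
\begin{equation*}
\log \phi(g_j) = p^{-m} \log \phi(g_j^{p^m}) = p^2 (1 \otimes x_j).
\end{equation*}
Consequently
\begin{equation*}
\xi_j = \sum_{l \ge 1} (-1)^{l-1} \frac{ s \varpi^{l-s} }{ l } \, \tau_j^l .
\end{equation*}
If $v_p(l/s) = e$, the $l$th coefficient has valuation
\begin{equation*}
\frac{l/s - 1}{p-1} - e \; \ge \; \frac{p^e - 1}{p-1} - e,
\end{equation*}
with equality only when $l = p^e s$. The right hand side vanishes for $e = 0$ and $e = 1$, and is positive for every other integer $e$. So all the coefficients lie in $\OO$, and the only units among them occur at $l = s$ and $l = ps$. By the choice of $\varpi$, these two reduce to $1$ and $-1$ in $\F$. The reduction of $\xi_j$ is therefore the image of $T_j^s - T_j^{ps} = Y_j^s$.
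\end{proof}

On $\Sym^k$ we have
\begin{equation*}
x_1^{k+1} = x_3^{k+1} = 0, \qquad \prod_{i=0}^k (x_2 - k + 2i) = 0, \qquad x_2^2 + x_1 x_3 = 2 x_2 + k(k+2),
\end{equation*}
the last being the Casimir relation. After rescaling by powers of $\eta$, these become
\begin{equation*}
\xi_1^{k+1} = \xi_3^{k+1} = 0, \qquad \prod_{i=0}^k \big( \xi_2 - \eta (k - 2i) \big) = 0, \qquad \xi_2^2 + \xi_1 \xi_3 = 2 \eta \xi_2 + \eta^2 k(k+2).
\end{equation*}
As $v_p(\eta) > 0$, the elements $\xi_j^{k+1}$ and $\xi_2^2 + \xi_1 \xi_3$ all vanish in $\cA \otimes \F$. By lemma \ref{log} they are the images of $Y_j^{s(k+1)}$ and of $Y_2^{2s} + Y_1^s Y_3^s = Q^s$. This proves proposition \ref{single}. \qed

\section{Completed homology}
\label{compcoh}

We now prove proposition \ref{main2}. We use three facts about $\Gamma$.

\begin{enumerate}
\item[(a)] The trivial module $\Z$ has a finite resolution $C_\bullet$ by finitely generated free right $\Z[\Gamma]$-modules \cite{BS}.

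\item[(b)] All $L^2$-Betti numbers of $\Gamma$ vanish. This holds for cocompact lattices in $SL_2(F_\infty)$ because that group has no discrete series \cite{Bo}, and then for all its lattices by proportionality \cite{Ga}.

\item[(c)] Let $M$ be a matrix over $\overline{\Q}[\Gamma]$, and $(N_l)$ a decreasing chain of normal subgroups of finite index in $\Gamma$ with trivial intersection. The rank of $M$ on $\C[\Gamma/N_l]$, divided by $|\Gamma : N_l|$, tends to the von Neumann rank of $M$. In particular, the limit does not depend on the chain. This is due to L\"uck \cite{Lu} for rational coefficients, and to Dodziuk, Linnell, Mathai, Schick and Yates \cite{DLMSY} in general.
\end{enumerate}

The representation $W^\bk$ is defined over the Galois closure of $F$ in $\overline{\Q}$, and $\iota$ maps this field into $\Q_p$. Extending scalars gives a representation over $\Q_p$ whose homology groups have the same dimensions as those of $W^\bk$. Its factors with $i > t$ make up a fixed representation $(\rho, V^0)$ of $\Gamma$. Its other factors are the symmetric powers which appear in $U_{\bm,\bk}$. The set $\GG / \GG_\bm$ is a union of free orbits of $\Gamma / \Gamma_\bm$, so Shapiro's lemma gives
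\begin{equation}
\label{shapiro}
\frac{ \dim H_q(\Gamma_\bm, W^\bk) }{ |\Gamma : \Gamma_\bm| } = \frac{ \dim H_q(\Gamma, V^0 \otimes U_{\bm,\bk}) }{ |\GG : \GG_\bm| }.
\end{equation}

In the matrices of the boundary maps of $C_\bullet$, replace each $\gamma \in \Gamma$ by the block $\rho(\gamma) \gamma$. This produces matrices $\partial_q$ over $\Q_p[\Gamma] \subset \Lambda_{\Q_p}$, of size $c_{q-1} \times c_q$ say. They have algebraic coefficients, and do not depend on $\bm$ or on $k_1, \ldots, k_t$. For any $\Q_p[\Gamma]$-module $U$, the complex $(U^{c_q}, \partial_q)$ computes $H_*(\Gamma, V^0 \otimes U)$. When $U = \Lambda_{\Q_p}$ this is the completed homology of the tower, whose rank in degree $q$ is
\begin{equation*}
\beta_q = c_q - \rk_\LL \partial_q - \rk_\LL \partial_{q+1}.
\end{equation*}
Apply proposition \ref{rank} to $\partial_q$ and $\partial_{q+1}$. With (\ref{shapiro}), it gives
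\begin{equation}
\label{asymp}
\dim H_q(\Gamma_\bm, W^\bk) = \big( \beta_q + O(\kappa^{-1}) \big) \, |\Gamma : \Gamma_\bm| \prod_{i \le t} (k_i + 1).
\end{equation}

It remains to see that $\beta_q = 0$. This is the theorem of Calegari and Emerton \cite{CE} that completed homology is torsion. We derive it here in the form we need.

Suppose first that $t = n$, so that $V^0$ is trivial. Take $\bk = 0$ and $\bm = (m, \ldots, m)$ in (\ref{asymp}), and let $m \to \infty$. By (c), $\beta_q$ is the $q$th $L^2$-Betti number of $\Gamma$, which is zero by (b).

Now let $t$ be arbitrary, and take $\bk = (0, \ldots, 0, k_{t+1}, \ldots, k_n)$. Applying (c) to $\partial_q$ and $\partial_{q+1}$, we see that the limit of $\dim H_q(N_l, W^\bk) / |\Gamma : N_l|$ is the same for every chain $(N_l)$. Along the chain defined by $\p_1, \ldots, \p_t$ it equals $\beta_q$, by (\ref{asymp}). Along the chain defined by all of $\p_1, \ldots, \p_n$ it is zero, by the case $t = n$ of (\ref{asymp}). So $\beta_q = 0$, which proves proposition \ref{main2} and theorem \ref{main}. \qed

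\section{Hecke congruence subgroups}
\label{heckesec}

We deduce corollary \ref{hecke} from a local comparison of the two kinds of level. Let $B(c)$ be the group of elements of $GL_2(\Z_p)$ which are upper triangular modulo $p^c$.

\begin{lemma}
\label{newform}
If $\pi$ is an infinite dimensional irreducible admissible complex representation of $GL_2(\Q_p)$, then
\begin{equation*}
\dim \pi^{B(2m)} \ll_p \sum_{j=0}^m p^{-j} \dim \pi^{K(j)}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that the left hand side is nonzero. Then $\pi$ has unramified central character and conductor $p^c$ with $c \le 2m$, and Casselman's theorem \cite{Ca} gives $\dim \pi^{B(l)} = l - c + 1$ for $l \ge c$. A conjugate of $B(2j)$ contains $K(j)$, so $\pi^{K(j)} \ne 0$ for $c/2 \le j \le m$. There are at least $(2m - c + 1)/2$ such $j$. It is therefore enough to show that $X = \pi^{K(j)}$ has dimension $\gg_p p^j$ whenever it is nonzero, and in doing so we may assume that $j \ge 4$.

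The space $X$ is finite dimensional and stable under $GL_2(\Z_p)$. Let $u = \left( \begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix} \right)$, and suppose that $u^{p^{j-2}}$ acts trivially on $X$. Its conjugates under $GL_2(\Z_p)$ topologically generate the principal congruence subgroup of level $p^{j-2}$ in $SL_2(\Z_p)$, and the product of this subgroup with the scalars $\Z_p^\times$ contains $K(j-1)$. Hence $X = \pi^{K(j-1)}$. If $a = \diag(p,1)^{\pm 1}$, then $K(j) \subset a K(j-1) a^{-1}$, and so $aX \subset X$. This makes $X$ stable under $GL_2(\Q_p)$, which is impossible.

It follows that $u$ has an eigenvalue on $X$ which is a root of unity of order $p^{j-1}$ or $p^j$. Conjugating $u$ by diagonal elements of $GL_2(\Z_p)$ shows that every root of unity of that order is an eigenvalue. Therefore $\dim X \ge (p-1) p^{j-2}$.
\end{proof}

In proving corollary \ref{hecke} we may increase $c$ by one, and so assume that $c = 2m$. Put $K_f = K^p \prod_i GL_2(\OO_{F,\p_i})$. The local components of a cuspidal representation are infinite dimensional, so lemma \ref{newform} applies at each $\p_i$. Summing over $\pi$ and using theorem \ref{main} with $J = \emptyset$, we obtain
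\begin{eqnarray*}
\dim S_\bd(K^p K_0(p^{2m})) & \ll & \sum_{{\bf j} \in \{0, \ldots, m\}^n} p^{-|{\bf j}|} \dim S_\bd(K_f({\bf j})) \\
& \ll & \frac{\Delta(\bd)}{\min_v d_v} \sum_{i=1}^n \sum_{\bf j} p^{2|{\bf j}| - j_i} \; \ll \; \frac{\Delta(\bd)}{\min_v d_v} \, p^{(2n-1)m}.
\end{eqnarray*}
This is corollary \ref{hecke}. \qed

\end{document}
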